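\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}
\title{Penalized exploration and the attainability\\ of the Graves--Lai bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\quad
We determine when the Graves--Lai lower bound on regret can be attained in
sequential problems with finitely many decisions. In a $\sigma$-compact model, one
policy attains the bound at every instance if and only if the Graves--Lai constant,
as a function of the instance, is of Baire class one. Optimal decisions and optimal
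allocations need not be unique, and the constant need not be continuous. We also
characterize the sets of instances on which the regret can be kept bounded. The
obstacle is non-identifiability: decisions that cost nothing determine the instance
only up to a set. We overcome it by penalizing the likelihood. Two applications are
given: (i) the bound is attained in all semialgebraic models with finite or Gaussian
outcomes, including episodic Markov decision processes, and in all closed convex
Gaussian bandit models; (ii) no policy attains it in a certain compact model with
two Bernoulli arms.

\section{Introduction}
This article identifies the models in which the regret lower bound of Graves and Lai
\cite{GL} can be attained. A learner repeatedly takes one of $K$ decisions. Decision
$a$ produces an outcome with law $\theta_a$, and the outcome determines a reward.
The instance $\theta=(\theta_1,\dots,\theta_K)$ is unknown but belongs to a known
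model $\Theta$. Let $\Delta_a(\theta)$ be the amount by which the mean reward of $a$
falls short of the best one, and let $S(\theta)$ be the set of optimal decisions.
Put
\begin{equation}\label{B}
B(\theta)=\big\{\lambda\in\Theta;\ \lambda_a=\theta_a\ (a\in S(\theta)),\
S(\lambda)\cap S(\theta)=\emptyset\big\}.
\end{equation}
The Graves--Lai constant is
\begin{equation}\label{c}
c(\theta)=\inf\Big\{\sum_{a\notin S(\theta)}\eta_a\Delta_a(\theta);\ \eta_a>0,\
\sum_{a\notin S(\theta)}\eta_a\KL(\theta_a,\lambda_a)\ge1\
(\lambda\in B(\theta))\Big\},
\end{equation}
where $\KL$ is the Kullback--Leibler divergence. The regret of every consistent
policy satisfies $\liminf_n R_n(\theta)/\log n\ge c(\theta)$. We say that a policy
{\it attains the bound} if $R_n(\theta)/\log n\to c(\theta)$ for every
$\theta\in\Theta$. The problem is whether such a policy exists.

Many sufficient conditions are known. Lai and Robbins \cite{LR} treated unstructured
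bandits, Agrawal, Teneketzis and Anantharam \cite{ATA} finite models, and Graves and
Lai \cite{GL} compact models under further regularity conditions. Lattimore and
Szepesv\'ari \cite{LS} treated linear bandits with a unique optimal arm. The algorithm
of Combes, Magureanu and Proutiere \cite{CMP} covers general structures when the
program (\ref{c}) has a unique solution that varies continuously. For saddle-point
and duality methods, see Degenne, Shao and Koolen \cite{DSK} and Van Parys and
Golrezaei \cite{VG}. The most general results known to us are those of Dong and Ma
\cite{DM} and Wagenmaker and Foster \cite{WF}. They allow general outcomes, but assume
a unique optimal decision together with covering and regularity conditions. Boone
\cite{Bo} handles ties and discontinuities in a related problem, that of communicating
Markov decision processes with average reward. On bounded regret, Lattimore and Munos
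\cite{LM} gave a sufficient condition and lower bounds, and pointed out boundary cases
lying between the two. Jun and Zhang \cite{JZ} combined bounded regret with asymptotic
optimality in finite models. To our knowledge, no necessary and sufficient condition
was known for either question, and it was not known that the bound can be
unattainable in a compact model.

We give such conditions. If $\Theta$ is $\sigma$-compact in total variation, the bound
is attainable exactly when $c$ is a pointwise limit of continuous functions (Theorem
\ref{main}). If in addition the laws are mutually absolutely continuous, a consistent
policy can have bounded regret on a set exactly when that set lies in a
$\sigma$-compact subset of $\{\theta;B(\theta)=\emptyset\}$ (Theorem \ref{bounded}).

Our treatment of ties draws on the work of Yoshida and Yoshida \cite{YY} on estimation in
non-identifiable models. There the data determine the parameter only up to a set of
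true values. A penalty, too small to compete with the likelihood at a fixed parameter
outside that set, decides within it in favor of a parsimonious value. Inactive
coordinates are then estimated as exactly zero, and the estimator behaves as if they
were known. Our problem has the same defect, because the optimal decisions determine
$\theta$ only up to the set $\{\lambda;\lambda_a=\theta_a\ (a\in S(\theta))\}$. We use
penalties in two places. First, the
gaps $\Delta_a$ are estimated with a penalty whose order lies between those of the
noise and the signal, so that ties are recovered exactly. Second, each alternative
$\lambda$ is charged a penalty that is finite but grows as $\lambda$ becomes nearly
degenerate. The policy exploits a decision once the {\it penalized} likelihood has
refuted every instance in which that decision is suboptimal.

A simple case shows the effect of the second penalty. Take two Bernoulli arms whose
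means lie in
\begin{equation}\label{simple}
\Theta=\big\{(m,\tfrac14);\ \tfrac12\le m\le\tfrac58\big\}\cup
\big\{(m,\tfrac78);\ \tfrac58<m\le\tfrac34\big\}.
\end{equation}
At $\theta=(\frac58,\frac14)$ we have $B(\theta)=\emptyset$ and $c(\theta)=0$. Yet no
finite sample from arm 1 refutes all the alternatives $(m,\frac78)$ with
$m>\frac58$. A policy that insists on refuting them all at level $1/t$ must use arm 2
about $\log t$ times. Now charge these alternatives a penalty that increases quickly
as $m\downarrow\frac58$. Those whose penalty exceeds about $\log t$ need no data at
time $t$. The others are far enough from $\theta$ to be refuted by arm 1, at no cost.
The penalty of a fixed instance is a constant, so it multiplies the probability of
error there only by a constant. The regret is then bounded at every instance.

Several other ingredients have precedents. Exploring until a likelihood test is passed
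is the scheme of \cite{GL,CMP,DM}. Rounding small gaps to zero, and playing optimal
decisions for their information, appear in \cite{Bo}. Adding up successive allocations
that need not converge is an idea of Degenne and Koolen \cite{DK}. Kumar and Becker
\cite{KB} biased the likelihood, for a different purpose, in adaptive control. The role
of $F_\sigma$ sets parallels the criterion of Dembo and Peres \cite{DP} for hypothesis
testing.

Section \ref{prelim} recalls the lower bound. Section \ref{policy} defines the policy
and states the main results, which are proved in Section \ref{proofs}. Sections
\ref{tame} and \ref{wild} contain the applications, with proofs in Section
\ref{proofs2}.

\section{Preliminary}\label{prelim}
Let $K\ge2$. Let $\Y$ be a measurable space with a countably generated
$\sigma$-field, and let $r:\Y\to\R$ be measurable. An instance is a $K$-tuple of
probability measures on $\Y$. We use the metric
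$\|\theta-\lambda\|=\max_a\sup_E|\theta_a(E)-\lambda_a(E)|$, and put
\[
\mu_a(\theta)=\int r\,d\theta_a,\quad
\Delta_a(\theta)=\max_b\mu_b(\theta)-\mu_a(\theta),\quad
S(\theta)=\{a;\Delta_a(\theta)=0\}.
\]
Consider the following conditions.
\begin{description}
\item[{[A1]}] $\Theta$ is $\sigma$-compact, that is, a countable union of compact
sets.
\item[{[A2]}] $r$ has finite moments of all orders under each $\theta_a$
$(\theta\in\Theta)$, and each $\mu_a$ is continuous on $\Theta$.
\end{description}

Under $P_\theta$, let $Y_{a,m}$ $(1\le a\le K,\ m\ge1)$ be independent with
$Y_{a,m}\sim\theta_a$. The $m$-th choice of $a$ reveals $Y_{a,m}$. A policy makes each
choice from the past observations, possibly at random, and does not know the horizon.
If $N_a(n)$ counts the choices of $a$ in the first $n$ rounds, the regret is
\[
R_n(\theta)=\sum_a\Delta_a(\theta)E_\theta[N_a(n)].
\]
A policy is {\it consistent} if $R_n(\theta)=o(n^\epsilon)$ for all $\theta\in\Theta$
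and $\epsilon>0$.

\begin{theorem}[Graves and Lai \cite{GL}]\label{lower}
Every consistent policy satisfies $\liminf_n R_n(\theta)/\log n\ge c(\theta)$ for all
$\theta\in\Theta$.
\end{theorem}
Since we allow ties and infinite divergences, the short proof is included in Section
\ref{proofs}.

Fix refining partitions $\mathcal P_0,\mathcal P_1,\dots$ of $\Y$ that generate its
$\sigma$-field, where $\mathcal P_\ell$ has at most $2^\ell$ cells. Define
\[
d_\ell(p,q)=\sum_{E\in\mathcal P_\ell}|p(E)-q(E)|,\qquad
\KL_\ell(p,q)=\sum_{E\in\mathcal P_\ell}p(E)\log\frac{p(E)}{q(E)}.
\]
Both are non-decreasing in $\ell$. Moreover, $\KL_\ell$ is lower semicontinuous in the
cell probabilities, and $\KL_\ell\uparrow\KL$ (see Gray \cite{Gr}). Let $\hat p_{a,m}$
be the empirical law of $Y_{a,1},\dots,Y_{a,m}$, and let $\hat\mu_{a,m}$ be their mean
reward. The method of types \cite[Section 11.1]{CT} gives, for fixed
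$\ell,m_1,\dots,m_K$ and every $x\in\R$,
\begin{equation}\label{types}
P_\theta\Big[\sum_a m_a\KL_\ell(\hat p_{a,m_a},\theta_a)\ge x\Big]
\le e^{-x}\prod_a(m_a+1)^{2^\ell}.
\end{equation}

\section{Penalized exploration under non-identifiability}\label{policy}
\subsection{Settings}
We assume [A1] and [A2] throughout this section.

\paragraph{The penalty.}
Fix compact sets $\Theta_1\subset\Theta_2\subset\cdots$ with union $\Theta$, and
positive numbers $\xi_j$ with $\xi_{j+1}\ge(j+1)\xi_j$. The sets
\[
\Lambda_a(j)=\{\lambda\in\Theta_j;\ \Delta_a(\lambda)\ge1/j\},\qquad
\Lambda_S(j)=\bigcup_{a\in S}\Lambda_a(j)
\]
are compact and increase with $j$. For $\lambda\in\Theta$ with $\Delta_a(\lambda)>0$,
define
\[
\Pe_a(\lambda)=\min\{\xi_j;\ \lambda\in\Lambda_a(j)\}<\infty.
\]
Let $J(s)=\max\{j;\xi_j\le s\}$, with $\max\emptyset=0$ and $\Lambda_a(0)=\emptyset$.
Then
\begin{equation}\label{Pe}
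\Pe_a(\lambda)>s\quad\text{if }\Delta_a(\lambda)>0\text{ and }
\lambda\notin\Lambda_a(J(s)).
\end{equation}
Since $\xi_{j-1}\le\xi_j/j$, for each $\epsilon\in(0,1)$ we also have
\begin{equation}\label{J}
J(s)\le J(\epsilon s)+1\quad\text{for all large }s.
\end{equation}

\paragraph{Certified and plausible decisions.}
Consider a round $t>K$, and write $N_a$ for $N_a(t-1)$. Decision $a$ is
{\it certified} if there are integers $\ell\ge0$ and $1\le m_b\le N_b$
$(b=1,\dots,K)$ such that
\begin{equation}\label{cert}
\sum_b m_b\KL_\ell(\hat p_{b,m_b},\lambda_b)+\Pe_a(\lambda)\ \ge\ \beta(t,\ell,m)
\end{equation}
for every $\lambda\in\Theta$ with $\Delta_a(\lambda)>0$. Here
\[
\beta(t,\ell,m)=\beta_0(t)+\ell+(2^\ell+2)\sum_b\log(m_b+1),\qquad
\beta_0(t)=\log t+2\log\log t.
\]
Up to a term free of $\lambda$, the left side of (\ref{cert}) is the penalized negative
log-likelihood of the discretized data. Decision $a$ is {\it plausible} if
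\[
\hat\mu_{a,N_a}+N_a^{-1/4}\ \ge\ \hat\mu_{b,N_b}-N_b^{-1/4}\qquad(b=1,\dots,K).
\]

\paragraph{The schedule.}
Let $q$ be an instance and $\Lambda\subset\Theta$. We say that $\eta\in[0,\infty)^K$
{\it separates $q$ from $\Lambda$ at resolution $(\ell,\delta)$} if
\begin{equation}\label{sep}
\sum_a\eta_a\KL_\ell(p_a,\lambda_a)\ge1
\end{equation}
for all $\lambda\in\Lambda$ and all instances $p$ with
$\max_a d_\ell(p_a,q_a)\le\delta$. We use the convention $0\cdot\infty=0$. Separation
is preserved when $\eta$ or $\ell$ increases, and when $\delta$ or $\Lambda$ decreases.

For each stage $s=1,2,\dots$, put $\nu_s=\lceil s^{1/2}\rceil$ and $\delta_s=s^{-1/8}$,
and let $\ell_s$ be the largest integer with $2^{\ell_s}\le s^{1/24}$. Let
$\hat\Delta_{a,s}=\max_b\hat\mu_{b,\nu_s}-\hat\mu_{a,\nu_s}$, and define
\[
\tilde\Delta_{a,s}=\hat\Delta_{a,s}1_{\{\hat\Delta_{a,s}>\nu_s^{-1/4}\}},\qquad
\hat S_s=\{a;\ \tilde\Delta_{a,s}=0\}.
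\]
Thus $\tilde\Delta_{a,s}$ minimizes the penalized criterion
$\nu_s(x-\hat\Delta_{a,s})^2+\nu_s^{1/2}1_{\{x\ne0\}}$ in $x$.

Call a vector {\it admissible} at stage $s$ if its entries are multiples of $\delta_s$
in $(0,1/\delta_s]$ and it separates $(\hat p_{a,\nu_s})_a$ from
$\Lambda_{\hat S_s}(J(s)+1)$ at resolution $(\ell_s,2\delta_s)$. Let $\eta^s$ minimize
$\sum_a\eta_a\tilde\Delta_{a,s}$ over this finite set, with ties broken
lexicographically. If no vector is admissible, put $\eta^s=(\delta_s,\dots,\delta_s)$.
The targets
\begin{equation}\label{T}
T_a(s)=\nu_s+\Big\lceil\sum_{i\le s}\eta^i_a1_{\{a\notin\hat S_i\}}\Big\rceil
\end{equation}
are non-decreasing in $s$ and satisfy $T_a(s)\le3s^2$. Stage $s$ is {\it complete} if
$N_a\ge T_a(s)$ for all $a$. The learner can check this, because the targets are known
once $N_a\ge\nu_s$ for all $a$. Let $s(t)$ be the first stage that is incomplete at the
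start of round $t$.

\paragraph{The policy.}
The {\it penalized policy} takes each decision once. In a round $t>K$ it follows the
first of these rules that applies, choosing the smallest eligible index.
\begin{description}
\item[Rule 1.] Take a plausible decision $a$ with $N_a<(s(t)+\log t)^2$.
\item[Rule 2.] Take a certified decision.
\item[Rule 3.] Take a decision with $N_a<\nu_{s(t)}$, or, if there is none, a decision
with $N_a<T_a(s(t))$.
\end{description}

\subsection{Asymptotic behavior of the regret}
Let $u:\Theta\to[0,\infty)$ and $Z\subset\Theta$. We consider two conditions on the
penalty.
\begin{description}
\item[{[H1]}] For every $\theta\in\Theta$ and $x>u(\theta)$, the following holds for all
large $s$. Some $\eta\in(0,1/(2\delta_s)]^K$ with $\sum_a\eta_a\Delta_a(\theta)<x$
separates $\theta$ from $\Lambda_{S(\theta)}(J(s)+1)$ at resolution
$(\ell_s,3\delta_s)$.
\item[{[H2]}] For every $\theta\in Z$ and all large $s$, the vector
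$\delta_s^{-1}1_{S(\theta)}$ separates $\theta$ from $\Lambda_{S(\theta)}(J(s)+1)$ at
resolution $(\ell_s,3\delta_s)$.
\end{description}

\begin{theorem}\label{upper}
Under {\rm[H1]}, the penalized policy satisfies
$\limsup_n R_n(\theta)/\log n\le u(\theta)$ for all $\theta\in\Theta$. Under
{\rm[H2]}, it satisfies $\sup_n R_n(\theta)<\infty$ for all $\theta\in Z$.
\end{theorem}

\begin{proposition}\label{exist}
Suppose that $u\ge c$ and that $\{u<x\}$ is $\sigma$-compact for every $x$. Suppose also
that $Z$ is $\sigma$-compact and that $B(\theta)=\emptyset$ for $\theta\in Z$. Then
$(\xi_j)$ can be chosen so that {\rm[H1]} and {\rm[H2]} hold.
\end{proposition}

These two statements lead to our main theorem.

\begin{theorem}\label{main}
Under {\rm[A1]} and {\rm[A2]}, the following are equivalent.
\begin{description}
\item[(i)] Some policy attains the bound.
\item[(ii)] $c$ is of Baire class one, that is, a pointwise limit of continuous
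functions on $\Theta$.
\item[(iii)] $\{\theta\in\Theta;\ c(\theta)<x\}$ is $\sigma$-compact for every $x$.
\item[(iv)] The penalized policy attains the bound for a suitable $(\xi_j)$.
\end{description}
Whether or not these hold, for each $\theta_0\in\Theta$ there is a consistent policy
with $R_n(\theta_0)/\log n\to c(\theta_0)$.
\end{theorem}

\begin{remark}
\begin{description}
\item[(i)] The last assertion shows that $c(\theta)$ cannot be replaced by a larger
lower bound at any instance. What can fail is attainment at all instances by the same
policy.
\item[(ii)] The program is often written with a finite weight on the optimal decision
and a constraint for every instance with a different optimal decision, as in
\cite{DM,WF}. Its value is then at least $c(\theta)$. It is strictly larger at
$(\frac58,\frac14)$ in the model (\ref{simple}), where bounded regret is possible by
Theorem \ref{thmtame}. In such models the original constant (\ref{c}) is the correct
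benchmark.
\item[(iii)] The results are asymptotic and pointwise in $\theta$, and we make no claim
about computational cost. Infinite sets of decisions, and controlled Markov chains
without resets, are not covered.
\end{description}
\end{remark}

\subsection{Bounded regret}
The necessity part of the next theorem uses one more condition.
\begin{description}
\item[{[A3]}] $\theta_a\ll\lambda_a$ for all $\theta,\lambda\in\Theta$ and all $a$.
\end{description}

\begin{theorem}\label{bounded}
Assume {\rm[A1]} and {\rm[A2]}, and let $Z$ be a $\sigma$-compact subset of
$\{\theta;B(\theta)=\emptyset\}$. Then some consistent policy has bounded regret at
every point of $Z$. If $c$ is of Baire class one, this policy can be chosen to attain
the bound as well.

Conversely, assume also {\rm[A3]}. Then for every consistent policy, the set
$\{\theta;\sup_nR_n(\theta)<\infty\}$ is a $\sigma$-compact subset of
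$\{\theta;B(\theta)=\emptyset\}$.
\end{theorem}

\section{Semialgebraic and convex models}\label{tame}
We call a subset of a Euclidean space {\it definable} if it is definable, with real
parameters, in the real exponential field. Semialgebraic sets are definable. So are
their images under maps built from arithmetic operations, $\max$, $\exp$ and $\log$.
Consider three kinds of model.
\begin{description}
\item[{[M1]}] $\Y$ is finite, and $\Theta$ is a definable subset of a product of
simplices.
\item[{[M2]}] $\Y=\R^d$, $r$ is linear, $\theta_a=N(x_a,I_d)$, and $(x_1,\dots,x_K)$
ranges over a definable set.
\item[{[M3]}] $\Y=\R$, $r(y)=y$, $\theta_a=N(x_a,1)$, and $(x_1,\dots,x_K)$ ranges over
a closed convex set.
\end{description}

\begin{theorem}\label{thmtame}
Under any one of {\rm[M1]}--{\rm[M3]}, the penalty can be chosen so that the penalized
policy attains the bound and has bounded regret at every $\theta$ with
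$B(\theta)=\emptyset$.

Under {\rm[M1]}, one may always take $\xi_1=2$ and $\xi_{j+1}=2^{\xi_j}$, with the sets
$\Theta_j$ defined in $(\ref{exhaust})$.
\end{theorem}

\begin{example}
Let the rewards be $N(\langle z_a,w\rangle,1)$, where $z_1,\dots,z_K\in\R^d$ are known
and $w\in\R^d$ is not. Then [M2] holds, so the bound is attained, also at instances with
several optimal arms. Here $B(\theta)=\emptyset$ exactly when every $z_a$ lies in the
span of the optimal ones. By Theorem \ref{bounded}, these are exactly the instances at
which a consistent policy can have bounded regret. Theorem \ref{thmtame} also applies
when $w$ is known to be sparse or of low rank, and when the means are given by a
logistic model or a ReLU network of fixed architecture.
\end{example}

\begin{example}
Consider an episodic decision process with a fixed horizon and finitely many states,
actions, observations and reward values. A decision is a deterministic rule that maps
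the history within an episode to an action. The outcome is the observed trajectory,
whose law is polynomial in the kernels of the process. Hence any semialgebraic family of
kernels satisfies [M1]. This includes tabular, factored, low-rank and partially observed
processes. Ties are typical here, since rules that differ only after a history of
probability zero have the same value.
\end{example}

\section{A compact model in which the bound is not attained}\label{wild}
Take two Bernoulli arms, and identify an instance with its pair of means. Let
$I=[\frac12,\frac34]$, let $m_1,m_2,\dots$ enumerate the rational points of $I$ without
repetition, and put
\[
\Theta=\{(m,\tfrac14);m\in I\}\cup\{(m,m);m\in I\}\cup
\{(m_j,m_j+2^{-j-2});j\ge1\}.
\]
The limit points of the third set lie in the second, so $\Theta$ is compact. Conditions
[A1]--[A3] hold.

\begin{theorem}\label{thmwild}
For every consistent policy there is an irrational $m\in I$ such that, at
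$\theta=(m,\frac14)$,
\[
B(\theta)=\emptyset,\qquad c(\theta)=0,\qquad
\limsup_{n\to\infty}\frac{R_n(\theta)}{\log n}\ge\frac15 .
\]
The set of such $m$ is residual in $I$.
\end{theorem}

\begin{remark}\label{remA1}
Condition [A1] cannot be dropped from Theorem \ref{main}. In the model
\[
\{(m,\tfrac14);\ m\in I\setminus\mathbb Q\}\cup\{(m,\tfrac78);\ m\in I\cap\mathbb Q\},
\]
the constant $c$ vanishes identically, and yet the conclusion of Theorem \ref{thmwild}
holds. This is shown at the end of Section \ref{proofs2}.
\end{remark}

\section{Proof of Theorems \ref{lower}, \ref{upper}, \ref{main} and \ref{bounded}, and
Proposition \ref{exist}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{lower}]
Write $S=S(\theta)$, and assume that the lower limit is finite. Pass to a subsequence
that realizes it and along which $E_\theta[N_a(n)]/\log n\to\eta_a$ for $a\notin S$.

Let $\lambda\in B(\theta)$ be such that every $\KL(\theta_a,\lambda_a)$ is finite, and
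let $E=\{\sum_{a\in S}N_a(n)\ge n/2\}$. Consistency gives
$P_\theta[E^c]+P_\lambda[E]=o(n^{\epsilon-1})$ for every $\epsilon>0$. The
Bretagnolle--Huber inequality and the chain rule \cite[Theorem 14.2, Lemma 15.1]{LSb}
give
\[
P_\theta[E^c]+P_\lambda[E]\ge\frac12\exp\Big(-\sum_{a\notin S}E_\theta[N_a(n)]\,
\KL(\theta_a,\lambda_a)\Big).
\]
Hence $\sum_{a\notin S}\eta_a\KL(\theta_a,\lambda_a)\ge1$. For every $\epsilon>0$, the
vector $(\eta_a+\epsilon)_{a\notin S}$ therefore satisfies all the constraints in
(\ref{c}), including those with an infinite divergence. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $\theta$, and write $S,\mu_a,\Delta_a$ for their values at $\theta$. If every
decision is optimal, the regret is zero. Otherwise let
$\gamma=\min_{a\notin S}\Delta_a$. The constants $C,s_1,s_2,s_3$ below are
deterministic and do not depend on $n$ or $t$.

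Let $\tau$ be the least integer not smaller than $\max\{2^{12},(4/\gamma)^4\}$ such that,
for all $m>\tau$ and all $a$,
\begin{equation}\label{tau}
|\hat\mu_{a,m}-\mu_a|\le m^{-1/3},\qquad
d_\ell(\hat p_{a,m},\theta_a)\le m^{-1/4}\quad\text{whenever }2^\ell\le m^{1/12}.
\end{equation}
For a given $m$, the first inequality fails with probability $O(m^{-p})$ for every $p$,
by [A2] and the Marcinkiewicz--Zygmund inequality. The second holds if each cell of the
finest partition involved has its frequency within $m^{-1/3}$ of its probability. By
Hoeffding's inequality, this fails with probability at most
$2m^{1/12}\exp(-2m^{1/3})$. Thus $\tau$ has finite moments of all orders.

Call a stage $s$ {\it accurate} if $s>\tau^2$. Then $\nu_s>\tau$, and so
\[
|\hat\Delta_{a,s}-\Delta_a|\le2\nu_s^{-1/3}\le\nu_s^{-1/4}<\gamma/4 .
\]
Consequently, at an accurate stage,
\begin{equation}\label{acc}
\hat S_s=S,\qquad|\tilde\Delta_{a,s}-\Delta_a|\le\delta_s,\qquad
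d_{\ell_s}(\hat p_{a,m},\theta_a)\le\delta_s\quad(m\ge\nu_s).
\end{equation}
We also note that, for any $s$,
\begin{equation}\label{rule3}
\text{Rule 3 takes $a$ at most $T_a(s)$ times in the rounds with $s(t)\le s$.}
\end{equation}

\medskip\noindent{\it Step 1: suboptimal choices under Rule 2.}
Let $W$ be their total number. If $a\notin S$ is certified in round $t$, then
(\ref{cert}) holds at $\lambda=\theta$ for some $\ell$ and $m$. By (\ref{types}), the
probability of this is at most
\[
\frac{e^{\Pe_a(\theta)}}{t\log^2t}\sum_{\ell\ge0}e^{-\ell}
\Big(\sum_{k\ge1}(k+1)^{-2}\Big)^K\le\frac{2e^{\Pe_a(\theta)}}{t\log^2t}.
\]
This is summable in $t$, so $E_\theta[W]<\infty$.

\medskip\noindent{\it Step 2: suboptimal choices under Rule 1.}
Let $t>K$ be a round at whose start $N_b\le\tau$ for all $b\in S$. Stage $\tau^2+1$ is
then incomplete, so $s(t')\le2\tau^2$ for $K<t'\le t$. Among the first $t$ rounds,
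\begin{itemize}
\item Rule 1 is used at most $K\{(2\tau^2+\log t)^2+1\}$ times;
\item Rule 2 is used at most $W+K\tau+1$ times;
\item Rule 3 is used at most $12K\tau^4$ times, by (\ref{rule3}).
\end{itemize}
Hence $t\le C\tau^4+W+2K\log^2t$, which gives $t\le C\tau^4+2W$ after enlarging $C$.

In every later round, some $b\in S$ has $N_b>\tau$. If $a\notin S$ and $N_a>\tau$ in such
a round, then
\[
\hat\mu_{a,N_a}+N_a^{-1/4}<\mu_a+\frac\gamma2\le\mu_b-\frac\gamma2
<\hat\mu_{b,N_b}-N_b^{-1/4},
\]
so $a$ is not plausible. Rule 1 therefore makes at most $C\tau^4+2W+K(\tau+1)$ suboptimal
choices in all. This number has finite expectation, and only Rule 3 remains to be
controlled.

\medskip\noindent{\it Step 3: information from the optimal decisions.}
Suppose that Rule 3 is used in round $t$ and that $s=s(t)-1$ is accurate. Since stage $s$
is complete, all counts exceed $\tau$. By (\ref{tau}), every $a\in S$ is plausible. As
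Rule 1 did not apply,
\begin{equation}\label{free}
N_a\ge(s+1+\log t)^2\qquad(a\in S).
\end{equation}

\medskip\noindent{\it Step 4: the cost of one stage.}
Assume [H1], and fix $x>x'>u(\theta)$. Let $s$ be a large accurate stage. Take the vector
given by [H1] for $x'$, and round its entries up to multiples of $\delta_s$. By
(\ref{acc}) and the triangle inequality for $d_{\ell_s}$, the result is admissible. Hence
$\eta^s$ is admissible too.

With $\rho_s=\delta_s/\gamma$, (\ref{acc}) also gives
$(1-\rho_s)\Delta_a\le\tilde\Delta_{a,s}\le(1+\rho_s)\Delta_a$ for all $a$. By the
minimality of $\eta^s$,
\[
\sum_a\eta^s_a\Delta_a\le\frac{1+\rho_s}{1-\rho_s}\Big(x'+\delta_s\sum_a\Delta_a\Big).
\]
So there is $s_1$ such that, at every accurate stage $s\ge s_1$,
\begin{equation}\label{cost}
\eta^s\text{ is admissible}\qquad\text{and}\qquad\sum_a\eta^s_a\Delta_a\le x.
\end{equation}

\medskip\noindent{\it Step 5: the number of stages.}
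Fix $\epsilon\in(0,\frac12)$. By (\ref{J}), there is $s_2$ such that for $s\ge s_2$,
\[
J(s)\le J(\epsilon s)+1,\qquad\ell_s+K(s^{1/24}+2)\log(3s^2+1)\le\epsilon s.
\]
Suppose that Rule 3 is used in round $t$ and that $s=s(t)-1$ satisfies
\begin{equation}\label{absurd}
\epsilon s>\max\{\tau^2,s_1\},\qquad s\ge s_2,\qquad(1-2\epsilon)s\ge\beta_0(t).
\end{equation}
Let $\mathcal I$ be the set of integers in $[\epsilon s,s]$. It has at least
$(1-\epsilon)s$ elements, and all of them are accurate stages satisfying (\ref{cost}).
Put $m_a=T_a(s)$ for $a\notin S$ and $m_a=s^2$ for $a\in S$. Stage $s$ is complete and
$\eta^i_a\le i^{1/8}$, so (\ref{T}), (\ref{acc}) and (\ref{free}) give
\[
\max\Big\{\nu_s,\sum_{i\in\mathcal I}\eta^i_a\Big\}\le m_a\le\min\{N_a,3s^2\}
\qquad(a=1,\dots,K).
\]

For $i\in\mathcal I$, (\ref{acc}) gives
$d_{\ell_i}(\hat p_{a,m_a},\hat p_{a,\nu_i})\le2\delta_i$ for all $a$. Moreover,
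$\ell_i\le\ell_s$ and $\Lambda_S(J(s))\subset\Lambda_S(J(i)+1)$. We apply (\ref{sep}) to
each $\eta^i$ with the same $p=(\hat p_{a,m_a})_a$, and sum over $i\in\mathcal I$. This
yields
\[
\sum_am_a\KL_{\ell_s}(\hat p_{a,m_a},\lambda_a)\ge(1-\epsilon)s
\qquad\big(\lambda\in\Lambda_S(J(s))\big).
\]
Let $b\in S$. By (\ref{Pe}), every other $\lambda$ with $\Delta_b(\lambda)>0$ has
$\Pe_b(\lambda)>s$. Since
\[
\beta(t,\ell_s,m)\le\beta_0(t)+\epsilon s\le(1-\epsilon)s,
\]
the decision $b$ is certified. This contradicts the use of Rule 3.

Thus (\ref{absurd}) is impossible. Whenever Rule 3 is used in a round $t\le n$, we have
\[
s(t)\le\bar s_n:=\Big\lceil C\tau^2+\frac{\beta_0(n)}{1-2\epsilon}\Big\rceil .
\]
The stages not covered by (\ref{cost}) have index at most $C\tau^2$, and together they
contribute at most $C\tau^4$ to $\sum_a\Delta_aT_a(\bar s_n)$. By (\ref{rule3}), the sum
of the gaps incurred under Rule 3 up to round $n$ is at most
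\[
\sum_a\Delta_aT_a(\bar s_n)\le x\bar s_n+C\bar s_n^{1/2}+C\tau^4 .
\]
Taking expectations and using Steps 1 and 2, we get
$\limsup_nR_n(\theta)/\log n\le x/(1-2\epsilon)$. Letting $\epsilon\to0$ and
$x\to u(\theta)$ proves the first assertion.

\medskip\noindent{\it Step 6: bounded regret.}
Assume [H2], and let $\theta\in Z$. Suppose that Rule 3 is used in round $t$ and that
$s=s(t)-1$ is accurate. Put $y=\lceil s+\log t\rceil$, which is also accurate. Let
$m_a=y^2$ for $a\in S$ and $m_a=1$ otherwise. By (\ref{free}), $m_a\le N_a$ for all $a$.

There is $s_3$ such that, if $s\ge s_3$, then the separation in [H2] holds at stage $y$
and
\[
J(2y)\le J(y)+1,\qquad\beta(t,\ell_y,m)\le2y\le y^2\delta_y .
\]
Here we used (\ref{J}) and $\beta_0(t)\le y+2\log y$. By (\ref{acc}), we may apply
(\ref{sep}) with $p_a=\hat p_{a,m_a}$ for $a\in S$ and $p_a=\theta_a$ otherwise. We obtain
\[
\sum_{a\in S}m_a\KL_{\ell_y}(\hat p_{a,m_a},\lambda_a)\ge y^2\delta_y\ge2y
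\qquad\big(\lambda\in\Lambda_S(J(2y))\big).
\]
Together with (\ref{Pe}), this shows that every $b\in S$ is certified, a contradiction.
Hence $s(t)\le C\tau^2$ whenever Rule 3 is used. By (\ref{rule3}), Rule 3 is used at most
$C\tau^4$ times in all. With Steps 1 and 2, this gives $\sup_nR_n(\theta)<\infty$.
\end{proof}

The next lemma is a covering argument. It says that the optimal decisions refute all of
$\Lambda_S(j)$ except a neighborhood of $B(\theta)$.

\begin{lemma}\label{cover}
Let $F\subset\Theta$ be a compact set on which $S(\theta)$ equals a fixed set $S$, and let
$\Lambda$ be a compact set of instances in $\Theta$, each having a suboptimal decision in
$S$.
\begin{description}
\item[(a)] Suppose that $c<x$ on $F$. Then there are $\ell$ and $\delta>0$ such that each
$\theta\in F$ is separated from $\Lambda$ at resolution $(\ell,\delta)$ by some
$\eta\in(0,1/\delta]^K$ with $\sum_a\eta_a\Delta_a(\theta)<x$.
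\item[(b)] Suppose that $B(\theta)=\emptyset$ for all $\theta\in F$. Then there are $\ell$
and $\delta>0$ such that $\delta^{-1}1_S$ separates each $\theta\in F$ from $\Lambda$ at
resolution $(\ell,\delta)$.
\end{description}
\end{lemma}

\begin{proof}
Fix $\theta\in F$. In case (a), slightly enlarge a nearly optimal vector in (\ref{c}).
This gives $\eta_a>0$ $(a\notin S)$ with $\sum_{a\notin S}\eta_a\Delta_a(\theta)<x$ and
\begin{equation}\label{strict}
\sum_{a\notin S}\eta_a\KL(\theta_a,\lambda_a)>1\qquad(\lambda\in B(\theta)).
\end{equation}
In case (b), put $\eta_a=0$ for $a\notin S$. Then (\ref{strict}) holds vacuously.

We claim that for some integer $i$, the vector completed by $\eta_a=i$ $(a\in S)$
separates $\theta$ from $\Lambda$ at resolution $(i,1/i)$. If not, there are
$\lambda^i\in\Lambda$ and $p^i$ with $\max_ad_i(p^i_a,\theta_a)\le1/i$ and
\[
\sum_{a\notin S}\eta_a\KL_i(p^i_a,\lambda^i_a)
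+i\sum_{a\in S}\KL_i(p^i_a,\lambda^i_a)<1 .
\]
Along a subsequence, $\lambda^i\to\lambda\in\Lambda$. For each fixed $\ell$, monotonicity
and lower semicontinuity give
\[
\KL_\ell(\theta_a,\lambda_a)=0\quad(a\in S),\qquad
\sum_{a\notin S}\eta_a\KL_\ell(\theta_a,\lambda_a)\le1 .
\]
Letting $\ell\to\infty$, we obtain the same relations for $\KL$. In particular
$\lambda_a=\theta_a$ for $a\in S$, so the decisions in $S$ have equal means under
$\lambda$. One of them is suboptimal under $\lambda$, hence all are. Thus
$\lambda\in B(\theta)$, which contradicts (\ref{strict}) and proves the claim.

The same vector separates every $\theta'\in F$ with $\|\theta'-\theta\|<1/(4i)$ from
$\Lambda$ at resolution $(i,1/(2i))$. In case (a), its cost
$\sum_a\eta_a\Delta_a(\theta')$ stays below $x$ for $\theta'\in F$ near $\theta$, because
$\Delta_a$ is continuous and vanishes on $F$ for $a\in S$. Cover $F$ by finitely many such
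neighborhoods. Then take $\ell$ large enough and $\delta$ small enough for all of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
For each $S$, the set $\{\theta;S(\theta)=S\}$ is the union over $j$ of the compact sets
\[
\{\theta\in\Theta_j;\ \Delta_a(\theta)=0\ (a\in S),\ \Delta_a(\theta)\ge1/j\ (a\notin S)\}.
\]
Hence, for rational $x$, the set $\{\theta;S(\theta)=S,\ u(\theta)<x\}$ is
$\sigma$-compact, and so is $\{\theta\in Z;S(\theta)=S\}$. Write each of these countably
many sets as a countable union of compact sets, and list all the pieces as
$F_1,F_2,\dots$. Each piece carries its set $S_i$ and, if it is of the first kind, its
number $x_i$.

Apply Lemma \ref{cover} to $F_i$ and $\Lambda_{S_i}(j)$, using (a) for pieces of the first
kind and (b) for the others. Call the resulting numbers $\ell(i,j)$ and $\delta(i,j)$.
Since $\ell_s\to\infty$ and $\delta_s\to0$, we can choose $\xi_j$ recursively so that
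$\xi_j\ge j\xi_{j-1}$ for $j\ge2$ and
\[
\ell_s\ge\ell(i,j+1),\qquad3\delta_s\le\delta(i,j+1)\qquad(s\ge\xi_j,\ i\le j).
\]
If $s\ge\xi_i$, then $j=J(s)$ satisfies $j\ge i$ and $s\ge\xi_j$, so these inequalities
apply.

Given $\theta$ and $x>u(\theta)$, some piece $F_i$ of the first kind contains $\theta$ and
has $x_i<x$. This gives [H1]. Each $\theta\in Z$ lies in a piece of the second kind, which
gives [H2].
\end{proof}

\begin{lemma}\label{u0}
There is a function $u_0:\Theta\to[0,\infty)$ such that $u_0\ge c$ and $\{u_0<x\}$ is
$\sigma$-compact for every $x$.
\end{lemma}

\begin{proof}
Put
\[
u_0(\theta)=\inf_{\delta>0}\ \sup\{c(\theta');\ S(\theta')=S(\theta),\
\|\theta'-\theta\|<\delta\}.
\]
Then $u_0\ge c$. The set $\{u_0<x\}$ is relatively open in each of the $\sigma$-compact
sets $\{\theta;S(\theta)=S\}$, so it is $\sigma$-compact.

To see that $u_0(\theta)$ is finite, use [A2] to choose $\delta$ with
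$S(\lambda)\subset S(\theta)$ whenever $\|\lambda-\theta\|<2\delta$. Let
$S(\theta')=S(\theta)$, $\|\theta'-\theta\|<\delta$ and $\lambda\in B(\theta')$. Then
$\|\lambda-\theta\|\ge2\delta$, and so $\|\lambda-\theta'\|>\delta$. Pinsker's inequality
gives $\sum_{a\notin S(\theta)}\KL(\theta'_a,\lambda_a)\ge2\delta^2$. Therefore
$c(\theta')\le\sum_a\Delta_a(\theta')/(2\delta^2)$, which is bounded near $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix any policy. Coupling the outcomes round by round gives
\[
|E_\theta[N_a(n)]-E_\lambda[N_a(n)]|\le n^2\|\theta-\lambda\|.
\]
With [A2], this shows that $R_n$ is continuous on $\Theta$. Hence (i) implies (ii).

If $c=\lim_nf_n$ with continuous $f_n$, then
\[
\{c<x\}=\bigcup_{k\ge1}\bigcup_{N\ge1}\bigcap_{n\ge N}\{f_n\le x-1/k\}.
\]
This is a countable union of closed subsets of $\Theta$, so (ii) implies (iii) by [A1].

Under (iii), apply Proposition \ref{exist} and Theorem \ref{upper} with $u=c$ and
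$Z=\emptyset$. The function $c$ is finite by Lemma \ref{u0}. The resulting policy is
consistent, so Theorem \ref{lower} gives (iv). Clearly (iv) implies (i).

For the last assertion, let $u(\theta_0)=c(\theta_0)$ and $u=u_0$ elsewhere. The set
$\{u<x\}$ is $\{u_0<x\}$ with possibly the point $\theta_0$ added, so the same argument
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
The first part follows from Proposition \ref{exist} and Theorems \ref{upper} and
\ref{lower}. We take $u=u_0$ in general, and $u=c$ when $c$ is of Baire class one.

For the converse, the set $\bigcup_M\bigcap_n\{R_n\le M\}$ is $\sigma$-compact because
each $R_n$ is continuous. Let $\theta$ belong to it, put $S=S(\theta)$, and suppose that
$\lambda\in B(\theta)$. Under $P_\theta$, decisions outside $S$ are taken only finitely
often. Hence, for some $M$, the event $E$ that they are taken at most $M$ times in all has
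$P_\theta[E]>0$.

This event is determined by the randomization of the policy, the outcomes $Y_{a,m}$ with
$a\in S$, and the outcomes $Y_{a,m}$ with $a\notin S$ and $m\le M$. By (\ref{B}) and [A3],
the joint law of these variables under $P_\theta$ is absolutely continuous with respect to
their law under $P_\lambda$. Thus $P_\lambda[E]>0$. Then
\[
R_n(\lambda)\ge(n-M)P_\lambda[E]\min_{a\in S}\Delta_a(\lambda)
\]
grows linearly, contrary to consistency.
\end{proof}

\section{Proof of Theorems \ref{thmtame} and \ref{thmwild}}\label{proofs2}
We use two published facts about definable sets.
\begin{description}
\item[(D1)] The real exponential field is o-minimal (Wilkie \cite{Wi}). Consequently, every
definable set is a finite union of definable cells, and each cell is locally closed
\cite[Chapter 3]{vdD}. In particular, definable sets are $\sigma$-compact.
\item[(D2)] If $f:[1,\infty)\to\R$ is definable, then for some $N$ we have
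$f(x)\le\exp_N(x)$ for all large $x$, where $\exp_N$ is the $N$-th iterate of $\exp$ (van
den Dries and Miller \cite{vM}).
\end{description}

\begin{proof}[Proof of Theorem \ref{thmtame}]
In all three cases, the topology of $\Theta$ is the Euclidean topology of its parameters,
and [A1] and [A2] hold. By Theorems \ref{main} and \ref{bounded} and their proofs, the
first assertion follows once $\{c<x\}$ and $\{\theta;B(\theta)=\emptyset\}$ are shown to
be $\sigma$-compact.

Under [M1] or [M2], the functions $\mu_a$ are definable. So is $\KL$, together with the set
where it is infinite. The two sets in question are given by first-order formulas in these
functions and $\Theta$. They are therefore definable, and (D1) applies.

Under [M3], identify an instance with its vector of means, so that
$\KL(\theta_a,\lambda_a)=(\theta_a-\lambda_a)^2/2$. Fix $S$. For $b\notin S$, let
\[
G_b=\{(m,\lambda)\in\R\times\Theta;\ \lambda_a=m\ (a\in S),\ \lambda_b>m\}.
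\]
This set is convex, so its projection $I_b$ on the first coordinate is an interval,
possibly empty. If $S(\theta)=S$ and $m=\max_a\theta_a$, then $B(\theta)$ consists of the
$\lambda$ with $(m,\lambda)\in G_b$ for some $b$.

Partition $\R$ into finitely many intervals $L$, on each of which $\{b;m\in I_b\}$ is
constant. The sets
\[
\Theta_{S,L}=\{\theta;\ S(\theta)=S,\ \max_a\theta_a\in L\}
\]
are $\sigma$-compact. On each of them, $B(\theta)$ is either always empty or never empty.
It remains to show that $\{c<x\}$ is relatively open in $\Theta_{S,L}$.

Let $\theta\in\Theta_{S,L}$ satisfy $c(\theta)<x$, and put $m=\max_a\theta_a$. Choose
$\kappa>1$ and $\eta_a>0$ with $\sum_{a\notin S}\eta_a\Delta_a(\theta)<x$ and
\[
Q(\theta,\lambda):=\frac12\sum_{a\notin S}\eta_a(\theta_a-\lambda_a)^2\ge\kappa
\qquad(\lambda\in B(\theta)).
\]
It suffices to prove that $\eta$ is feasible in (\ref{c}) at all nearby points of
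$\Theta_{S,L}$. Suppose instead that $\theta^i\to\theta$ in $\Theta_{S,L}$ and that
$Q(\theta^i,\lambda^i)<1$ for some $\lambda^i\in B(\theta^i)$. The $\lambda^i$ are bounded.
After passing to a subsequence, $\lambda^i\to\lambda\in\Theta$, and
$(\max_a\theta^i_a,\lambda^i)\in G_b$ for a fixed $b$.

By the choice of $L$, we have $m\in I_b$, so $(m,\lambda^\circ)\in G_b$ for some
$\lambda^\circ$. Since $\lambda_a=m$ for $a\in S$ and $\lambda_b\ge m$, the point
$(1-\epsilon)\lambda+\epsilon\lambda^\circ$ belongs to $B(\theta)$ for $0<\epsilon<1$.
Letting $\epsilon\to0$ gives $Q(\theta,\lambda)\ge\kappa$. But $Q(\theta,\lambda)\le1$ by
continuity, a contradiction.

Finally, we check the explicit penalty under [M1]. Decompose $\Theta$ into cells $D$, and
for real $j\ge1$ put
\begin{equation}\label{exhaust}
\Theta_j=\bigcup_D\big\{\theta\in\overline D;\
\mathrm{dist}(\theta,\overline D\setminus D)\ge1/j\big\},
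\end{equation}
where the distance is Euclidean and $\mathrm{dist}(\theta,\emptyset)=\infty$. Each
$\overline D\setminus D$ is closed and $\Theta$ is bounded. So (\ref{exhaust}) is a
definable increasing family of compact sets with union $\Theta$. Since $\Y$ is finite, the
partitions $\mathcal P_\ell$ are constant from some index $\ell_0$ on.

Fix $\theta$ and $x>c(\theta)$. For real $j\ge1$, let $\delta^*(j)$ be the supremum of
those $\delta\le1$ for which the conclusion of Lemma \ref{cover}(a) holds with
$F=\{\theta\}$, $\Lambda=\Lambda_{S(\theta)}(j)$ and $\ell=\ell_0$. The lemma shows that
$\delta^*(j)>0$, and the conclusion holds for all $\delta<\delta^*(j)$. The function
$\delta^*$ is definable, so (D2) gives $1/\delta^*(j)\le\exp_N(j)$ for some $N$ and all
large $j$.

The sequence $\xi_1=2$, $\xi_{j+1}=2^{\xi_j}$ satisfies $\xi_{j+1}\ge(j+1)\xi_j$ and
eventually exceeds every fixed iterate of $\exp$. Hence, for large $s$ and $j=J(s)$,
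\[
3\delta_s\le3\xi_j^{-1/8}<\delta^*(j+1).
\]
This is [H1] with $u=c$. The same argument with Lemma \ref{cover}(b) gives [H2] with
$Z=\{\theta;B(\theta)=\emptyset\}$. Theorems \ref{upper} and \ref{lower} complete the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmwild}]
Let $\theta=(m,\frac14)$. If $m$ is irrational, then $B(\theta)=\emptyset$ and
$c(\theta)=0$. If $m=m_j$, then $B(\theta)$ consists of the single point
$(m_j,m_j+2^{-j-2})$, whose second coordinate is at most $\frac78$. Writing $\KL$ in terms
of Bernoulli means, we get
\[
c(\theta)\ge\frac{1/4}{\KL(\frac14,\frac78)}>\frac15,
\qquad\text{since}\qquad
\KL(\tfrac14,\tfrac78)=\tfrac14\log\tfrac27+\tfrac34\log6<1.04 .
\]
Fix a consistent policy. For $N\ge2$, the set
\[
O_N=\big\{m\in I;\ R_n(m,\tfrac14)>\tfrac15\log n\text{ for some }n\ge N\big\}
\]
is open in $I$. By Theorem \ref{lower}, it contains every rational point of $I$. By Baire's
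theorem, $\bigcap_NO_N\setminus\mathbb Q$ is residual in $I$, and in particular non-empty.
Each of its points has the stated properties.
\end{proof}

For Remark \ref{remA1}, fix a policy that is consistent in the model given there, and let
$m\in I$ be rational. Either $\limsup_nR_n(m,\frac14)/\log n=\infty$, or the policy is
consistent in the two-point model $\{(m,\frac14),(m,\frac78)\}$. In the second case,
Theorem \ref{lower} gives $\liminf_nR_n(m,\frac14)/\log n>\frac15$. In both cases
$m\in O_N$ for all $N$, and the last three sentences of the preceding proof apply
unchanged.

\begin{thebibliography}{99}

\bibitem{ATA} Agrawal, R., Teneketzis, D., Anantharam, V.: Asymptotically efficient
adaptive allocation schemes for controlled i.i.d.\ processes: finite parameter space.
IEEE Transactions on Automatic Control \textbf{34}, 258--267 (1989)

\bibitem{Bo} Boone, V.: Asymptotically optimal regret in communicating Markov decision
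processes. arXiv preprint (2025)

\bibitem{CMP} Combes, R., Magureanu, S., Proutiere, A.: Minimal exploration in structured
stochastic bandits. Advances in Neural Information Processing Systems \textbf{30} (2017)

\bibitem{CT} Cover, T.M., Thomas, J.A.: Elements of Information Theory, 2nd edn. Wiley
(2006)

\bibitem{DK} Degenne, R., Koolen, W.M.: Pure exploration with multiple correct answers.
Advances in Neural Information Processing Systems \textbf{32} (2019)

\bibitem{DSK} Degenne, R., Shao, H., Koolen, W.M.: Structure adaptive algorithms for
stochastic bandits. International Conference on Machine Learning (2020)

\bibitem{DP} Dembo, A., Peres, Y.: A topological criterion for hypothesis testing. The
Annals of Statistics \textbf{22}, 106--117 (1994)

\bibitem{DM} Dong, K., Ma, T.: Asymptotic instance-optimal algorithms for interactive
decision making. International Conference on Learning Representations (2023)

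\bibitem{vdD} van den Dries, L.: Tame Topology and O-minimal Structures. Cambridge
University Press (1998)

\bibitem{vM} van den Dries, L., Miller, C.: On the real exponential field with restricted
analytic functions. Israel Journal of Mathematics \textbf{85}, 19--56 (1994)

\bibitem{GL} Graves, T.L., Lai, T.L.: Asymptotically efficient adaptive choice of control
laws in controlled Markov chains. SIAM Journal on Control and Optimization \textbf{35},
715--743 (1997)

\bibitem{Gr} Gray, R.M.: Entropy and Information Theory, 2nd edn. Springer (2011)

\bibitem{JZ} Jun, K.-S., Zhang, C.: Crush optimism with pessimism: structured bandits
beyond asymptotic optimality. Advances in Neural Information Processing Systems
\textbf{33} (2020)

\bibitem{KB} Kumar, P.R., Becker, A.: A new family of optimal adaptive controllers for
Markov chains. IEEE Transactions on Automatic Control \textbf{27}, 137--146 (1982)

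\bibitem{LR} Lai, T.L., Robbins, H.: Asymptotically efficient adaptive allocation rules.
Advances in Applied Mathematics \textbf{6}, 4--22 (1985)

\bibitem{LM} Lattimore, T., Munos, R.: Bounded regret for finite-armed structured bandits.
Advances in Neural Information Processing Systems \textbf{27} (2014)

\bibitem{LS} Lattimore, T., Szepesv\'ari, C.: The end of optimism? An asymptotic analysis
of finite-armed linear bandits. International Conference on Artificial Intelligence and
Statistics (2017)

\bibitem{LSb} Lattimore, T., Szepesv\'ari, C.: Bandit Algorithms. Cambridge University
Press (2020)

\bibitem{VG} Van Parys, B., Golrezaei, N.: Optimal learning for structured bandits.
Management Science \textbf{70} (2024)

\bibitem{WF} Wagenmaker, A.J., Foster, D.J.: Instance-optimality in interactive decision
making: toward a non-asymptotic theory. Conference on Learning Theory (2023)

\bibitem{Wi} Wilkie, A.J.: Model completeness results for expansions of the ordered field
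of real numbers by restricted Pfaffian functions and the exponential function. Journal of
the American Mathematical Society \textbf{9}, 1051--1094 (1996)

\bibitem{YY} Yoshida, J., Yoshida, N.: Penalized estimation for non-identifiable models.
arXiv preprint (2023)

\end{thebibliography}
\end{document}
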